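\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sch}{\mathcal{C}}
\newcommand{\Mat}{\mathfrak{M}}
\newcommand{\jp}[1]{\langle #1\rangle}

\begin{document}

\title[The Hartree equation with infinite trace on the torus]{Sharp global well-posedness of the Hartree equation with infinite trace on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hartree equation for infinitely many particles on $\T^d$, $d\ge2$, in the Sobolev type Schatten spaces $\Sch^{\alpha,s}$ considered by Nakamura. The interaction may be the Coulomb potential on $\T^2$ or $\T^3$, with either sign. For $1<\alpha\le\infty$ we prove that the equation is globally well-posed, for data of any size, if and only if $s>\frac{d-1}{2}(1-\frac1\alpha)$. This range contains states of infinite trace.
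\end{abstract}

\maketitle

\section{Introduction and Main results}

In the mean-field approximation, a Fermi gas on $\T^d=(\R/2\pi\Z)^d$ is described by an orthonormal system $(u_j)_j$ and occupation numbers $(\lambda_j)_j$. The operator $\gamma=\sum_j\lambda_j|u_j\rangle\langle u_j|$ solves the Hartree equation
\begin{equation}\label{e:H}
i\partial_t\gamma=[-\Delta+w*\rho_\gamma,\gamma],\qquad \gamma|_{t=0}=\gamma_0,
\end{equation}
where $\rho_\gamma=\sum_j\lambda_j|u_j|^2$ is the density and $w$ is the interaction. The number of particles is $\operatorname{Tr}\gamma$. We ask for which data of infinite trace \eqref{e:H} can be solved, and for how long.

Let $\Sch^\alpha$ be the Schatten class on $L^2(\T^d)$, where $\Sch^\infty$ denotes the compact operators. Let $\Sch^{\alpha,s}$ be the space of self-adjoint operators with the norm
\[
\|\gamma\|_{\Sch^{\alpha,s}}=\|\jp{D}^s\gamma\jp{D}^s\|_{\Sch^\alpha},
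\]
and write $\frac1\alpha+\frac1{\alpha'}=1$. Two lines of earlier work lead to our results.

\subsection{Orthonormal Strichartz inequalities and the Hartree equation}
On $\R^d$, solutions of infinite trace were constructed by Lewin--Sabin \cite{LS}, Frank--Sabin \cite{FS} and Chen--Hong--Pavlovi\'c \cite{CHP}. A central tool in this subject is the orthonormal Strichartz inequality of Frank--Lewin--Lieb--Seiringer \cite{FLLS}. Nakamura proved periodic versions of that inequality, with the aim of treating infinite trace on $\T^d$, and deduced the following.

\begin{theorem}[\cite{Nak}]\label{t:Nak}
Let $1<\alpha<\frac{d+1}{d}$, $s>\frac{d}{2\alpha'}$ and $w=|x|^{-a}$ with $0<a<\frac{3d}{2\alpha'}$. Then \eqref{e:H} has a local solution for every $\gamma_0\in\Sch^{\alpha,s}$. The solution exists on a prescribed bounded interval if $\gamma_0$ is small enough.
\end{theorem}

These data, however, all have finite trace. Indeed $\jp{D}^{-s}\in\Sch^{2\alpha'}$ when $s>\frac d{2\alpha'}$, so H\"older's inequality gives $\Sch^{\alpha,s}\subset\Sch^1$. Nakamura's inequalities have since been extended in several directions \cite{WZZ,BC,BCM,JXZ}. But no Lebesgue space estimate for $\rho_\gamma$ on the torus can reach nonnegative operators of infinite trace, because $\int\rho_\gamma=\operatorname{Tr}\gamma$.

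\subsection{The renormalised density}
We give $\T^d$ total measure one, and put $e_n=e^{in\cdot x}$ and $\gamma_{mn}=\langle e_m,\gamma e_n\rangle$. Constants drop out of the commutator in \eqref{e:H}. We may therefore assume $\hat w(0)=0$, and the potential $V_\gamma=w*\rho_\gamma$ is given by
\begin{equation}\label{e:V}
\hat V_\gamma(k)=\hat w(k)\sum_{n\in\Z^d}\gamma_{n+k,n},\qquad k\ne0,
\end{equation}
in which the trace does not appear. Hadama--Rout \cite{HR} exploited this on the circle, where they proved global well-posedness of the cubic equation in $\Sch^2$. For $d\ge2$ they obtained a necessary condition for Strichartz estimates of the renormalised density, and concluded that the gain is minimal. As far as we know, no well-posedness theorem for \eqref{e:H} with $d\geq2$ covers a space $\Sch^{\alpha,s}$ that is not contained in the trace class, even locally in time.

\subsection{Main results}
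We show that the threshold for \eqref{e:H} is
\[
s_*=\frac{d-1}{2\alpha'}.
\]
Throughout the paper $d\ge2$ and
\[
\mu=\tfrac12\max(d-2,1),\qquad \nu=\tfrac d2+\mu .
\]
We assume that $w$ is real and belongs to the Besov space $B^\nu_{1,\infty}(\T^d)$. This allows the periodic version of $\pm|x|^{-a}$, for which $\hat w(k)=\pm|k|^{a-d}$, with $0<a\le1$ if $d\ge3$ and $0<a\le\frac12$ if $d=2$. It also allows the Coulomb interaction $\hat w(k)=\pm|k|^{-2}$ for $d=2,3$.

Let $\mathcal D$ be the set of self-adjoint operators with finitely many nonzero entries $\gamma_{mn}$. It is dense in every $\Sch^{\alpha,s}$. We call a solution \emph{classical} if it is continuous with values in $\Sch^{1,s}$ for every $s$.

\begin{theorem}\label{t:main}
Let $1\le\alpha\le\infty$ and $s>s_*$. Each $\gamma_0\in\mathcal D$ has a unique global classical solution. For all $E,T>0$ there is a constant $C$ such that two solutions with data in $\mathcal D$ of $\Sch^{\alpha,s}$ norm at most $E$ satisfy
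\begin{equation}\label{e:lip}
\sup_{|t|\le T}\|\gamma(t)-\gamma'(t)\|_{\Sch^{\alpha,s}}\le C\|\gamma_0-\gamma_0'\|_{\Sch^{\alpha,s}}.
\end{equation}
Hence the solution map has a unique continuous extension
\[
\Sch^{\alpha,s}\to C(\R;\Sch^{\alpha,s}).
\]
The extended solutions have the form $U(t)\gamma_0U(t)^*$ with $U(t)$ unitary, and they satisfy \eqref{e:H} and \eqref{e:V} in the sense explained at the end of Section~\ref{s:wp}.
\end{theorem}

There is no assumption on the size of the data, on their sign, or on the sign of $w$. For $\alpha>1$ and $s_*<s\le\frac{d}{2\alpha'}$, the space $\Sch^{\alpha,s}$ contains nonnegative operators of infinite trace. The next theorem shows that the range of $s$ is exact.

\begin{theorem}\label{t:ill}
Let $1<\alpha\le\infty$ and $s\le s_*$, and let $w$ be nonconstant.
\begin{enumerate}
\item There are nonnegative data in $\mathcal D$ converging in $\Sch^{\alpha,s}$ to the stationary state $|e_0\rangle\langle e_0|$ whose solutions, at every small $t>0$, do not converge to that state even in the weak operator topology.
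\item If $s>0$, then for every $\varepsilon>0$ there are a nonnegative $\gamma_0\in\mathcal D$ and a time $0<t<\varepsilon$ with $\|\gamma_0\|_{\Sch^{\alpha,s}}<\varepsilon$ and $\|\gamma(t)\|_{\Sch^{\alpha,s}}>\varepsilon^{-1}$.
\end{enumerate}
\end{theorem}

For example, consider the Coulomb interaction on $\T^3$, which is singled out in \cite{Nak} as the physically relevant case. The equation is globally well-posed for Hilbert--Schmidt data exactly when $s>\frac12$, and in $\Sch^{\infty,s}$ exactly when $s>1$. In particular, every $\gamma_0$ with $0\le\gamma_0\le C(1-\Delta)^{-1-\varepsilon}$ generates a global solution. Our assumption on $w$ omits the most singular interactions of Theorem~\ref{t:Nak}, and we do not determine the threshold for them.

Near the threshold the potential may be only a distribution in time. The Strichartz inequality suited to this situation is stated in Fourier variables. For the free evolution $\gamma(t)=e^{it\Delta}\gamma_0e^{-it\Delta}$, write $\rho_{\gamma(t)}(x)=\sum_{k,j}\tilde\rho(k,j)e^{i(k\cdot x-jt)}$.

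\begin{theorem}\label{t:str}
Let $1\le\alpha\le\infty$ and $s>s_*$. There is $q<\infty$ such that
\begin{equation}\label{e:str}
\Big(\sum_{k\ne0}|k|^{-2\mu}\|\tilde\rho(k,\cdot)\|_{\ell^q(\Z)}^2\Big)^{1/2}\lesssim\|\gamma_0\|_{\Sch^{\alpha,s}},\qquad \gamma_0\in\mathcal D.
\end{equation}
If $\alpha>1$ and $s\le s_*$, this fails for every $q$.
\end{theorem}

The main difficulty in Theorem~\ref{t:main} is the global bound. Mass and energy are infinite, and the conserved Schatten norms do not control $V_\gamma$. We instead measure how many states the propagator $U(t)$ carries across each sphere $|n|\sim N$. With $\chi_N$ a smooth frequency cutoff, we bootstrap the inequality
\[
\|[U(t),\chi_N]\|_{\Sch^1}\le LN^{d-1}\qquad\text{for all }N.
\]
It implies that $\gamma(t)$ is the sum of a part with effective mass $L^\theta$ and a part whose potential is small on time intervals of length $L^{-1}$. The inequality $\theta<1$ closes the argument, and it corresponds exactly to $s>s_*$.

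Several ingredients come from earlier work. Time intervals reciprocal to the frequency are used in \cite{BGT,Nak}. Trace norm commutator bounds are the basis of the fermionic mean-field theory in \cite{BPS}. Counting lattice points on hyperplanes to estimate a density appears in \cite{GSS}. Our norms in time are of the Fourier--Lebesgue type used for the renormalised cubic equation in \cite{Christ,GH}.

The paper is arranged as follows. Section 2 introduces the function spaces. Section 3 proves the estimates for the density, including \eqref{e:str}. Section 4 proves Theorem~\ref{t:main}. Section 5 treats the region $s\le s_*$.

\section{Preliminaries}

The letters $K,L,N,N'$ denote dyadic numbers $\ge1$, and $|k|\sim K$ means $K\le|k|<2K$. We abbreviate $\|\cdot\|_{\Sch^p}$ to $\|\cdot\|_p$ for operators, and $\|\cdot\|$ is the operator norm.

Let $P_1$ and $P_N$, $N\ge2$, be the orthogonal projections to the frequencies $|n|\le1$ and $N/2<|n|\le N$. The projections $P_{\le N}$, $P_{>N}$ and $P_{\ge N}$ are the corresponding sums. Fix a smooth radial function $0\le\chi\le1$ that equals $1$ on $|\xi|\le1$ and vanishes on $|\xi|\ge2$. Put $\chi_N=\chi(D/N)$, $Q_1=\chi_1$ and $Q_K=\chi_K-\chi_{K/2}$ for $K\geq 2$.

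The assumption on $w$ reads $\|Q_Kw\|_{L^1}\lesssim K^{-\nu}$, and it implies $|\hat w(k)|\lesssim\jp k^{-\nu}$. We also use the norm
\[
\|f\|_{\mathcal B}=\sum_KK^{d/2}\|Q_Kf\|_{L^1},
\]
which controls $\|f\|_{L^2}$ by Bernstein's inequality.

Until the end of Section 4 we fix $\alpha$ and $s>s_*$. We choose $\sigma_0$ and $\sigma$ with
\[
\frac{d-1}2<\sigma_0<\sigma<\frac d2,\qquad \frac\sigma{\alpha'}\le s,
\]
and we set
\[
\theta=d-2\sigma\in(0,1),\qquad G=\jp D^{-\sigma}.
\]

\subsection{Classical solutions}

\begin{lemma}\label{l:classical}
Each $\gamma_0\in\mathcal D$ has a unique maximal classical solution. It can be continued as long as $\|\gamma(t)\|_{\Sch^{\infty,s_1}}$ stays bounded for one $s_1>\frac d2$. Moreover, suppose $s>\frac d2$ and consider a family of classical solutions on $[0,T]$ that is bounded in $L^\infty_t\Sch^{\infty,s_1}$ and has data bounded in $\Sch^{\alpha,s}$. Then \eqref{e:lip} holds for this family on $[0,T]$.
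\end{lemma}

\begin{proof}
We first show that
\begin{equation}\label{e:smooth}
\|V_\gamma\|_{H^{s_1+1/4}}\lesssim\|\gamma\|_{\Sch^{\infty,s_1}},\qquad s_1>\tfrac d2.
\end{equation}
The rows and columns of $Z=\jp D^{s_1}\gamma\jp D^{s_1}$ have $\ell^2$ norm at most $\|Z\|$. If $|k|\sim K$ and $|n|\le|n+k|$, then $\jp{n+k}^{-s_1}\lesssim K^{d/2-s_1}\jp n^{-d/2}$. By Minkowski's inequality, these terms contribute at most
\[
CK^{d/2-s_1}\|Z\|\sum_n\jp n^{-s_1-d/2}
\]
to the $\ell^2(|k|\sim K)$ norm of $\hat\rho_\gamma$. The other terms are symmetric. Since $\nu\ge\frac{d+1}2$, we obtain \eqref{e:smooth}.

For $s_2>\frac d2$ the space $H^{s_2}$ is an algebra, so
\[
\|i[V,\gamma]\|_{\Sch^{p,s_2}}\lesssim\|V\|_{H^{s_2}}\|\gamma\|_{\Sch^{p,s_2}},\qquad 1\le p\le\infty.
\]
Thus the nonlinearity is a bounded bilinear map on $\Sch^{p,s_2}$, and Picard iteration applies. By \eqref{e:smooth} and Gronwall's inequality, a bound in $\Sch^{\infty,s_1}$ propagates the $\Sch^{p,s_2}$ norm for $\frac d2<s_2\le s_1+\frac14$. Iterating this gives persistence of all higher norms. One more application of Gronwall's inequality gives \eqref{e:lip}.
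\end{proof}

A classical solution has the form $\gamma(t)=U(t)\gamma_0U(t)^*$. Here $U(t,t_0)$ is the unitary propagator of $-\Delta+V_{\gamma(t)}$ and $U(t)=U(t,0)$.

\subsection{A class of matrices}

\begin{lemma}\label{l:split}
Every $\gamma\in\Sch^{\alpha,s}$ can be written as $\gamma=R+GSG$, with $R,S$ self-adjoint and $\|R\|_1+\|S\|\lesssim\|\gamma\|_{\Sch^{\alpha,s}}$. If $\gamma\in\mathcal D$, we may take $R,S\in\mathcal D$.
\end{lemma}

\begin{proof}
This is clear for $\alpha=1$ and $\alpha=\infty$. Otherwise we may assume $s=\sigma/\alpha'$ and $\|Z\|_\alpha=1$, where $Z=\jp D^s\gamma\jp D^s$. The function
\[
F(z)=G^z\operatorname{sgn}(Z)|Z|^{\alpha(1-z)}G^z
\]
is bounded and analytic in the strip $0<\operatorname{Re}z<1$, and $F(1/\alpha')=\gamma$. On the boundary, $\|F(iy)\|_1\le1$ and $\|G^{-1}F(1+iy)G^{-1}\|\le1$. Write $F(1/\alpha')$ as the Poisson integral of its boundary values, and take self-adjoint parts.
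\end{proof}

For a matrix $M=(M_{mn})_{m,n\in\Z^d}$, let $\|M\|_\Mat$ be the infimum of those $\lambda$ for which
\begin{equation}\label{e:M}
|M_{mn}|\le\lambda\Big(f(m)f(n)+\jp m^{-\sigma_0}\jp n^{-\sigma_0}+\big(\jp m^{-\sigma_0}+\jp n^{-\sigma_0}\big)H(m,n)\Big)
\end{equation}
holds with some $f,H\ge0$ of $\ell^2$ norm at most one. This is a norm, and it is monotone in the absolute values of the entries. A self-adjoint trace class operator satisfies $|R_{mn}|\le|R|_{mm}^{1/2}|R|_{nn}^{1/2}$. Hence Lemma~\ref{l:split} gives
\begin{equation}\label{e:embed}
\|\gamma\|_\Mat\lesssim\|\gamma\|_{\Sch^{\alpha,s}}.
\end{equation}

Let $\|\kappa\|_{\ell^2_\beta}=\|\jp k^\beta\kappa(k)\|_{\ell^2}$. For $\beta>\frac d2$ we have $\ell^2_\beta\subset\ell^1$, and the Sobolev product rule gives
\begin{equation}\label{e:alg}
\|\kappa*f\|_{\ell^2_{s_1}}\lesssim\|\kappa\|_{\ell^2_\beta}\|f\|_{\ell^2_{s_1}},\qquad 0\le s_1\le\beta.
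\end{equation}

\begin{lemma}\label{l:conv}
Let $\beta>\frac d2$. The matrix with entries $\sum_{m',n'}\kappa(m-m')M_{m'n'}\kappa'(n-n')$ has $\Mat$ norm $\lesssim\|\kappa\|_{\ell^2_\beta}\|\kappa'\|_{\ell^2_\beta}\|M\|_\Mat$.
\end{lemma}

\begin{proof}
For the first and third terms of \eqref{e:M}, apply \eqref{e:alg} in each variable. For the second term, separate $|m'|\ge|m|/2$ from $|m'|<|m|/2$ to get
\[
\sum_{m'}|\kappa(m-m')|\jp{m'}^{-\sigma_0}\lesssim\|\kappa\|_{\ell^1}\jp m^{-\sigma_0}+\|\kappa\|_{\ell^2_\beta}\jp m^{-\beta}\jp m^{d/2-\sigma_0}\lesssim\|\kappa\|_{\ell^2_\beta}\jp m^{-\sigma_0}.\qedhere
\]
\end{proof}

\subsection{Norms in time}
Let $1<q<\infty$ and $r=3q$. Let $I=[t_0,t_0+\tau]$ with $\tau\le1$. For a continuous function $F$ from $I$ to a Hilbert space, and in the second case a $C^1$ function, define
\[
\|F\|_{Y}=\tau^{1/r}\big\|\widehat{1_IF}\big\|_{L^r(\R)},\qquad \|F\|_W=\sup_I|F|+\|F'\|_Y.
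\]
Multiplication by $e^{i\lambda t}$, $\lambda\in\R$, preserves the $Y$ norm. The Hausdorff--Young inequality gives
\begin{equation}\label{e:HY}
\|F\|_Y\lesssim\tau\sup_I|F|.
\end{equation}
It also shows that $\|F\|_Y$ is continuous in $\tau$, uniformly over uniformly bounded families of functions $F$.

\begin{lemma}\label{l:time}
The following hold with constants independent of $I$.
\begin{enumerate}
\item $\|F\|_W\lesssim|F(t_0)|+\|F'\|_Y$.
\item $\|F_1F_2\|_Y\lesssim\|F_1\|_Y\|F_2\|_W$ and $\|F_1F_2\|_W\lesssim\|F_1\|_W\|F_2\|_W$. The product may be a scalar multiple or an inner product.
\item $\big\|\sum_{j\in\Z}e^{-ijt}F_j\big\|_Y\lesssim\tau^{1/q}\big(\sum_j\|F_j\|_W^q\big)^{1/q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For an interval $J\subset I$ we have $\|\widehat{1_J}\|_{L^{r'}}\lesssim\tau^{1/r}$. Parseval's identity then gives $|\int_JF'|\lesssim\|F'\|_Y$.

(2) By scaling we may take $I=[0,1]$. Write $F_2$ as an affine function plus a function $F_0$ that vanishes at both endpoints. Then
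\[
|\widehat{1_IF_0}(\omega)|\le\min\big(\sup|F_0|,\ |\omega|^{-1}|\widehat{1_IF_0'}(\omega)|\big),
\]
which has $L^1$ norm $\lesssim\|F_2\|_W$ by H\"older's inequality. Extend the affine part to $\R$ with a smooth cutoff. We obtain an extension of $F_2$ whose Fourier transform has $L^1$ norm $\lesssim\|F_2\|_W$. Young's inequality gives the first bound, and the Leibniz rule gives the second.

(3) Put $c_j=\|F_j\|_W$ and assume $\|c\|_{\ell^q}=1$. Integration by parts gives
\[
|\widehat{1_IF_j}(\omega)|\lesssim\tau\jp{\tau\omega}^{-1}\big(\sup|F_j|+|\widehat{1_IF_j'}(\omega)|\big)=\tau c_j\jp{\tau\omega}^{-b}h_j(\omega),
\]
where $b=1-\frac2r$ and $\tau\int h_j^r\lesssim1$. Apply H\"older's inequality in $j$ with exponents $r$, $(\frac1q-\frac1r)^{-1}$ and $q'$:
\[
\sum_jc_j\jp{\tau(\omega+j)}^{-b}h_j(\omega+j)\le\Big(\sum_jc_j^qh_j(\omega+j)^r\Big)^{1/r}\big\|\jp{\tau(\omega+j)}^{-b}\big\|_{\ell^{q'}_j}.
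\]
Since $bq'>1$, the last factor is $O(\tau^{-1/q'})$. Now take the norm in $L^r(\tau\,d\omega)$.
\end{proof}

\section{Proof of Theorem \ref{t:str}}

For $k\ne0$ and $j\in\Z$ define
\[
\Pi_{k,j}=\{n\in\Z^d:|n+k|^2-|n|^2=j\},\qquad c_M(k,j)=\sum_{n\in\Pi_{k,j}}|M_{n+k,n}|.
\]

\begin{lemma}\label{l:count}
A ball of radius $N$ contains $O\big(N^{d-2}+N^{d-1}\gcd(k)/|k|\big)$ points of $\Pi_{k,j}$. Moreover, $\|\gcd(k)\|_{\ell^2(|k|\sim K)}\lesssim_\varepsilon K^{1+\mu+\varepsilon}$.
\end{lemma}

\begin{proof}
Let $k'=k/\gcd(k)$, and suppose that $|k'_1|$ is the largest of the $|k_i'|$. A point of $\Pi_{k,j}$ is determined by its last $d-1$ coordinates. These lie in a coset of a sublattice of $\Z^{d-1}$ of index $|k_1'|$. Choose a triangular basis of that sublattice, with positive diagonal entries $a_i$, so that $\prod a_i=|k_1'|$. The number of points is at most
\[
\prod_{i=1}^{d-1}(1+2N/a_i)\lesssim N^{d-2}+N^{d-1}/|k_1'|.
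\]
The second claim follows from $\sum_{l\le2K}l^2(K/l)^d\lesssim_\varepsilon K^{\max(d,3)+\varepsilon}$.
\end{proof}

We use the Strichartz inequality of Bourgain--Demeter \cite{BD}. It states that if $f$ is supported in a cube of side $K$, then $u_f=\sum_nf(n)e^{i(n\cdot x-t|n|^2)}$ satisfies
\begin{equation}\label{e:BD}
\|u_f\|_{L^{2(d+2)/d}(\T^{d+1})}\lesssim_\varepsilon K^\varepsilon\|f\|_{\ell^2}.
\end{equation}

\begin{proposition}\label{p:key}
There are $\beta>\frac d2$ and $3\le q<\infty$, depending only on $d$ and $\sigma_0$, such that
\[
\big\||k|^{\beta-\nu}c_M(k,j)\big\|_{\ell^2_{k\ne0}\ell^q_j}\lesssim\|M\|_\Mat.
\]
\end{proposition}

\begin{proof}
For each of the three terms in \eqref{e:M} we prove
\begin{equation}\label{e:dyadic}
\|c_M\|_{\ell^2(|k|\sim K)\ell^q_j}\lesssim K^{\mu-\delta}
\end{equation}
with some $\delta>0$, for all large $q$. We can then take $\beta=\frac{d+\delta}2$.

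\emph{The first term.} Consider $M_{mn}=f(m)g(n)$ with $f,g\ge0$ normalised in $\ell^2$. Tile $\Z^d$ by cubes of side $K$. The indices $n$ and $n+k$ lie in nearby cubes. By the Cauchy--Schwarz inequality over the cubes, we may assume that $f$ and $g$ are supported in one cube of side $O(K)$.

The numbers $c_M(k,j)$ are Fourier coefficients of $u_f\overline{u_g}$. Interpolating \eqref{e:BD} with $\|u_f\|_{L^\infty}\le\|f\|_{\ell^1}$ gives
\[
\|c_M\|_{\ell^2_k\ell^2_j}\le\|u_f\|_{L^4}\|u_g\|_{L^4}\lesssim K^\varepsilon\|f\|_{\ell^p}\|g\|_{\ell^p},\qquad p=\frac{4d}{3d-2}.
\]
On the other hand, Lemma~\ref{l:count} gives
\[
\|c_M\|_{\ell^2(|k|\sim K)\ell^\infty_j}\lesssim K^{d-1+\mu+\varepsilon}\|f\|_{\ell^\infty}\|g\|_{\ell^\infty}.
\]
Interpolate these bilinear bounds, with weight $\lambda=\frac{d-2}{3d-2}$ on the second. As $\frac{1-\lambda}p=\frac12$, the result is
\[
\|c_M\|_{\ell^2(|k|\sim K)\ell^{3-2/d}_j}\lesssim K^{\lambda(d-1+\mu)+\varepsilon}\|f\|_{\ell^2}\|g\|_{\ell^2}.
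\]
The number $\lambda(d-1+\mu)$ is $0$ for $d=2$ and $\frac{3d-4}{3d-2}\mu$ for $d\ge3$. In both cases it is less than $\mu$.

\emph{The second term.} Let $\eta=\sigma_0-\frac{d-1}2\in(0,\frac12)$. Let $M^N$ be the part of the matrix $\jp m^{-\sigma_0}\jp n^{-\sigma_0}$ on which $N\le\min(\jp m,\jp n)<2N$, and put $N_+=\max(N,K)$. For $|k|\sim K$ the entries $M^N_{n+k,n}$ are $O(N^{-\sigma_0}N_+^{-\sigma_0})$, and they vanish unless $n$ lies in one of two balls of radius $2N$. Lemma~\ref{l:count} gives
\[
c_{M^N}(k,j)\lesssim N_+^{-\sigma_0}+N_+^{-1-2\eta}+N_+^{-2\eta}\gcd(k)/K.
\]
The $\ell^2(|k|\sim K)$ norm of the right-hand side is $O(K^{\mu+\varepsilon}N_+^{-\eta})$. For each $k$, only $O(N^d)$ values of $j$ contribute. Therefore
\[
\|c_{M^N}\|_{\ell^2(|k|\sim K)\ell^q_j}\lesssim K^{\mu+\varepsilon}N_+^{-\eta+d/q}.
\]
For $q\ge2d/\eta$, summation over $N$ gives \eqref{e:dyadic}.

\emph{The third term.} Since $2\sigma_0>d-1$, Lemma~\ref{l:count} shows that the sum of $\jp n^{-2\sigma_0}+\jp{n+k}^{-2\sigma_0}$ over $\Pi_{k,j}$ is bounded uniformly in $k$ and $j$. The Cauchy--Schwarz inequality then gives $\|c_M\|_{\ell^2_k\ell^2_j}\lesssim\|H\|_{\ell^2}$. This suffices because $\mu>0$.
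\end{proof}

Since $|\tilde\rho(k,j)|\le c_{\gamma_0}(k,j)$ and $\beta-\nu>-\mu$, Proposition~\ref{p:key} and \eqref{e:embed} prove \eqref{e:str}. The negative part of Theorem~\ref{t:str} is proved in Section 5.

From now on $\beta$ and $q$ are fixed as in Proposition~\ref{p:key}. For a potential $V(t)$ and an operator-valued function $\gamma(t)$ on $I$, define
\[
\|V\|_{\mathcal V(I)}=\big\|\,\|\hat V(\cdot,k)\|_Y\big\|_{\ell^2_\beta},\qquad \gamma^\sharp_{mn}=\big\|e^{it(|m|^2-|n|^2)}\gamma_{mn}(t)\big\|_W.
\]
Suppose $\gamma\in C(I;\Sch^1)$ has $C^1$ entries. Group the terms of \eqref{e:V} according to the hyperplanes $\Pi_{k,j}$. Lemma~\ref{l:time}(3) and Proposition~\ref{p:key} then give
\begin{equation}\label{e:key}
\|V_\gamma\|_{\mathcal V(I)}\lesssim|I|^{1/q}\|\gamma^\sharp\|_\Mat.
\end{equation}
This is the form in which we use the Strichartz inequality.

\section{Global well-posedness of the Hartree equation \eqref{e:H}}\label{s:wp}

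\subsection{Local estimates}
Let $V$ be a real potential on $I$, continuous in $t$ with values in $C^\infty(\T^d)$, and let $U_V$ be the propagator of $-\Delta+V$. Put
\[
u(t)=e^{-it\Delta}U_V(t,t_0)e^{it_0\Delta}.
\]

\begin{lemma}\label{l:flow}
There is $\varepsilon_0>0$ with the following property. If $\|V\|_{\mathcal V(I)}\le\varepsilon_0$, then
\[
\|u_{mn}-\delta_{mn}\|_W\le\kappa(m-n)\quad\text{for some }\kappa\text{ with}\quad\|\kappa\|_{\ell^2_\beta}\lesssim\|V\|_{\mathcal V(I)}.
\]
If also $\|V'\|_{\mathcal V(I)}\le\varepsilon_0$ and $u'$ corresponds to $V'$, then
\[
\|u_{mn}-u'_{mn}\|_W\le\kappa'(m-n)\quad\text{for some }\kappa'\text{ with}\quad\|\kappa'\|_{\ell^2_\beta}\lesssim\|V-V'\|_{\mathcal V(I)}.
\]
\end{lemma}

\begin{proof}
The terms of the Dyson series of $u$ are $u^{(0)}_{mn}=\delta_{mn}$ and
\[
u^{(l+1)}_{mn}(t)=-i\sum_k\int_{t_0}^t\hat V(t',k)e^{it'(|m|^2-|m-k|^2)}u^{(l)}_{m-k,n}(t')\,dt'.
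\]
Let $v(k)=\|\hat V(\cdot,k)\|_Y$. Lemma~\ref{l:time} and induction give $\|u^{(l)}_{mn}\|_W\le(Cv)^{*l}(m-n)$, where $*l$ denotes the $l$-fold convolution power. By \eqref{e:alg}, the series $\kappa=\sum_{l\ge1}(Cv)^{*l}$ converges in $\ell^2_\beta$ when $\varepsilon_0$ is small. For the difference, replace one factor $V$ at a time by $V-V'$.
\end{proof}

In particular, \eqref{e:alg} shows that for $t\in I$ and $0\le s_1\le\beta$,
\begin{equation}\label{e:Hs}
\begin{gathered}
\|U_V(t,t_0)\|_{H^{s_1}\to H^{s_1}}\lesssim1,\\
\|U_V(t,t_0)-U_{V'}(t,t_0)\|_{H^{s_1}\to H^{s_1}}\lesssim\|V-V'\|_{\mathcal V(I)}.
\end{gathered}
\end{equation}

\begin{proposition}\label{p:local}
For each $A>0$ there is $\tau(A)>0$ with the following property. Let $\gamma,\gamma'$ be classical solutions on $I$, with $|I|\le\tau(A)$ and $\|\gamma(t_0)\|_\Mat,\|\gamma'(t_0)\|_\Mat\le A$. Then $\|V_\gamma\|_{\mathcal V(I)}\le\varepsilon_0$ and
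\[
\|V_\gamma-V_{\gamma'}\|_{\mathcal V(I)}+\|(\gamma-\gamma')^\sharp\|_\Mat\lesssim\|\gamma(t_0)-\gamma'(t_0)\|_\Mat.
\]
\end{proposition}

\begin{proof}
With $V=V_\gamma$ we have
\[
e^{-it\Delta}\gamma(t)e^{it\Delta}=u(t)\,e^{-it_0\Delta}\gamma(t_0)e^{it_0\Delta}\,u(t)^*.
\]
Suppose $\|V_\gamma\|_{\mathcal V(I)}\le\varepsilon_0$. Lemmas~\ref{l:flow}, \ref{l:time}(2) and \ref{l:conv} give $\|\gamma^\sharp\|_\Mat\lesssim A$. Then \eqref{e:key} gives $\|V_\gamma\|_{\mathcal V(I)}\le C|I|^{1/q}A$, which is at most $\varepsilon_0/2$ if $\tau(A)$ is small. The norm $\|V_\gamma\|_{\mathcal V(I)}$ is continuous in $|I|$ and tends to zero with $|I|$. So the supposition holds whenever $|I|\le\tau(A)$, and likewise for $\gamma'$.

The same lemmas give
\[
\|(\gamma-\gamma')^\sharp\|_\Mat\lesssim\|\gamma(t_0)-\gamma'(t_0)\|_\Mat+A\|V_\gamma-V_{\gamma'}\|_{\mathcal V(I)}.
\]
Apply \eqref{e:key} to $\gamma-\gamma'$ and absorb the last term, decreasing $\tau(A)$ if necessary.
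\end{proof}

\subsection{Commutators with frequency cutoffs}

\begin{lemma}\label{l:comm}
For a multiplication operator $F$ we have $\|[F,\chi_N]\|_1\lesssim N^{d-1}\|F\|_{\mathcal B}$.
\end{lemma}

\begin{proof}
Define $\Phi_K$ by $\hat\Phi_K(k)=\chi(k/2K)$. Then $Q_KF=(Q_KF)*\Phi_K$, and translations commute with $\chi_N$. So it suffices to prove
\[
\|[\Phi_K,\chi_N]\|_1\lesssim K^{d/2}N^{d-1}.
\]

We use the following fact. Let $a(\xi,\xi')$ be supported in a product of cubes of sides $O(K_1)$ and $O(K_2)$, with $K_1,K_2\geq1$. Suppose it has bounded derivatives of all orders after these cubes are rescaled to unit size. Then the matrix $(a(m,n))$ has trace norm $O((K_1K_2)^{d/2})$. Indeed, a Fourier series expansion on slightly larger cubes writes it as a rapidly convergent sum of rank one matrices of that norm.

If $K\ge N$, the fact applies to $\Phi_K\chi_N$ and to its adjoint. It gives the bound $(KN)^{d/2}\le K^{d/2}N^{d-1}$.

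If $K<N$, the commutator has entries $\chi(\frac{m-n}{2K})\big(\chi(\frac nN)-\chi(\frac mN)\big)$. A smooth partition of unity in $n$ at scale $K$ splits it into $O((N/K)^d)$ pieces. Each piece is $K/N$ times a function of the above type with $K_1=K_2=K$. The total is $O(KN^{d-1})$, and $K\le K^{d/2}$.
\end{proof}

The next lemma lets us add two potentials that are controlled in different norms. The potential $V_b$ is not required to be small in $L^1_tL^\infty_x$ or in $\mathcal V(I)$.

\begin{lemma}\label{l:two}
Let $V=V_h+V_b$ on $I$, where both terms are real and continuous in $t$ with values in $C^\infty(\T^d)$. If $\|V_h\|_{\mathcal V(I)}\le\varepsilon_0$, then for $t\in I$ and all $N$,
\[
\|[U_V(t,t_0),\chi_N]\|_1\lesssim N^{d-1}\Big(\|V_h\|_{\mathcal V(I)}+|I|\sup_I\|V_b\|_{\mathcal B}\Big).
\]
\end{lemma}

\begin{proof}
Write $U=U_V(t,t_0)$ and $U_h=U_{V_h}(t,t_0)$. Let $\kappa$ be given by Lemma~\ref{l:flow} for $V_h$. The $(n+k,n)$ entry of $[U_h,\chi_N]$ is bounded by $\kappa(k)\,|\chi(\frac{n+k}N)-\chi(\frac nN)|$. For fixed $k$, the difference is nonzero for only $O(N^d)$ values of $n$, and these satisfy $|n+k|\le2N+|k|$. Since $\beta>1$,
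\[
\big\|\jp{D/N}^\beta[U_h,\chi_N]\big\|_2^2\lesssim N^d\sum_k\kappa(k)^2\jp{k/N}^{2\beta}\min(1,|k|/N)^2\lesssim N^{d-2}\|\kappa\|_{\ell^2_\beta}^2.
\]
For a multiplication operator $F$ we also have $\|F\jp{D/N}^{-\beta}\|_2\lesssim N^{d/2}\|F\|_{L^2}$, because $\beta>\frac d2$. Hence the self-adjoint operator
\[
J(t)=U_h\chi_NU_h^*-\chi_N=[U_h,\chi_N]U_h^*
\]
satisfies
\begin{equation}\label{e:J}
\|FJ(t)\|_1\lesssim N^{d-1}\|F\|_{L^2}\|V_h\|_{\mathcal V(I)}.
\end{equation}
Now
\[
\frac d{dt}\,U^*(\chi_N+J)U=iU^*[V_b,\chi_N+J]U,\qquad J(t_0)=0.
\]
Integrating in time gives
\[
\|U^*\chi_NU-\chi_N\|_1\le\|J(t)\|_1+\int_I\big(\|[V_b,\chi_N]\|_1+2\|V_bJ\|_1\big)\,dt'.
\]
We conclude by Lemma~\ref{l:comm} and by \eqref{e:J} with $F=1$ and $F=V_b$.
\end{proof}

\subsection{The global bound}

\begin{proposition}\label{p:global}
Let $\gamma_0=R+GSG$ with $R,S\in\mathcal D$ and $\|R\|_1+\|S\|\le E$. If the classical solution exists on $[0,T']$ and $T'\le T$, then
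\[
\sup_{0\le t\le T'}\|\gamma(t)\|_\Mat\le C(E,T).
\]
\end{proposition}

\begin{proof}
Implicit constants in this proof may depend on $E$. They do not depend on $T$ or on the large dyadic number $L$ chosen below. Put
\[
\Gamma(t)=\sup_NN^{1-d}\|[U(t),\chi_N]\|_1.
\]
For unitary $U_1,U_2$ we have
\begin{equation}\label{e:sub}
\|[U_2U_1,\chi_N]\|_1\le\|[U_2,\chi_N]\|_1+\|[U_1,\chi_N]\|_1.
\end{equation}
Together with Lemma~\ref{l:two} for $V_h=0$, this shows that $\Gamma$ is finite and continuous. Also $\Gamma(0)=0$. We assume
\begin{equation}\label{e:boot}
\Gamma(t)\le L\qquad\text{on }[0,t_1]\subset[0,T'],
\end{equation}
and we show that $\Gamma\le L/2$ on the same interval.

\emph{Step 1. Decomposition of the solution.} We separate the transitions that raise the frequency from the others. Write $U(t)G=A_0+A_1$, where
\[
A_0=\sum_{N'}P_{\le2N'}UGP_{N'}=\sum_NP_NUGP_{\ge N/2},\qquad A_1=\sum_{N'}P_{>2N'}UGP_{N'}.
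\]
For each integer $l\ge-1$, the operator $\sum_NG^{-1}P_NUGP_{2^lN}$ has norm $O(2^{-l\sigma})$, by orthogonality. Summing over $l$ gives
\begin{equation}\label{e:A0}
\|G^{-1}A_0\|\lesssim1,\qquad\text{and hence}\qquad\|P_NA_0\|\lesssim N^{-\sigma},\quad\|P_{\le N}A_0\|_2^2\lesssim N^\theta.
\end{equation}

Next, $P_{>2N'}UP_{N'}=P_{>2N'}[U,\chi_{N'}]P_{N'}$. This operator is a contraction of rank $O(N'^d)$. By \eqref{e:boot}, both its trace norm and the square of its Hilbert--Schmidt norm are $O(m(N'))$, where
\[
m(N)=\min(N^d,LN^{d-1}).
\]
Since $0<\theta<1$, we have
\begin{equation}\label{e:sum}
\sum_NN^{-2\sigma}m(N)\lesssim L^\theta.
\end{equation}
Using also $\sigma<d-1$, we obtain
\begin{equation}\label{e:A1}
\|A_1\|_2^2\lesssim L^\theta,\qquad\|P_NA_1\|_1\lesssim\sum_{N'\le N}N'^{-\sigma}m(N')\lesssim N^{-\sigma}m(N).
\end{equation}

The solution is
\begin{equation}\label{e:dec}
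\gamma(t)=URU^*+A_1SA_1^*+X+X^*+A_0SA_0^*,\qquad X=A_0SA_1^*.
\end{equation}
We define
\[
\gamma_h=A_0SA_0^*-P_{\le L}A_0SA_0^*P_{\le L},\qquad\gamma_b=\gamma-\gamma_h,
\]
and let $V_h$ and $V_b$ be the corresponding potentials. Since $S\in\mathcal D$, the operator $\gamma_h$ has a fixed finite set of nonzero entries. Thus both potentials are real, and continuous in $t$ with values in $C^\infty(\T^d)$.

\emph{Step 2. The potential $V_b$.} By \eqref{e:A0} and \eqref{e:A1}, we have $\|\gamma_b-X-X^*\|_1\lesssim L^\theta$. To treat $X$, fix $K$ and let $\tilde P_N=P_{N/2}+P_N+P_{2N}$. The function $Q_K\rho_X$ involves only the entries $X_{mn}$ with $|m-n|\le2K$. It is therefore unchanged if we replace $X$ by
\[
P_{\le8K}X+\sum_{N>8K}P_NX\tilde P_N.
\]
By \eqref{e:A0}, \eqref{e:sum} and \eqref{e:A1}, the trace norm of this operator is at most a constant times
\[
\|P_{\le8K}A_0\|_2\|A_1\|_2+\sum_{N>8K}\|P_NA_0\|\,\|\tilde P_NA_1\|_1\lesssim K^{\theta/2}L^\theta.
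\]
The trace norm controls the $L^1$ norm of the density. Hence $\|Q_K\rho_{\gamma_b}\|_{L^1}\lesssim K^{\theta/2}L^\theta$. Since $\nu-\frac d2\ge\frac12>\frac\theta2$, we get
\begin{equation}\label{e:Vb}
\|V_b(t)\|_{\mathcal B}\lesssim L^\theta\sum_KK^{d/2-\nu+\theta/2}\lesssim L^\theta,\qquad 0\le t\le t_1.
\end{equation}

\emph{Step 3. The potential $V_h$.} Let $I\subset[0,t_1]$ with $|I|\le L^{-1}$, and put $\delta=\min(\sigma-\sigma_0,1-\theta)>0$. Consider the unit vectors
\[
\psi_n(t)=e^{-it|n|^2}U(t)^*e_n,\qquad\text{and put}\qquad y=\sup_n\|\psi_n\|_W,
\]
with the $W$ norm taken on $I$. If $e_n$ lies in the range of $P_N$, then $A_0^*e_n=e^{it|n|^2}P_{\ge N/2}G\psi_n$, and $\|P_{\ge N/2}G\|\lesssim\jp n^{-\sigma}$. The entry $(\gamma_h)_{mn}$ equals $\langle A_0^*e_m,SA_0^*e_n\rangle$ when $\max(|m|,|n|)>L$, and vanishes otherwise. Lemma~\ref{l:time}(2) therefore gives
\[
(\gamma_h)^\sharp_{mn}\lesssim y^2L^{-\delta}\jp m^{-\sigma_0}\jp n^{-\sigma_0}.
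\]
By \eqref{e:key},
\begin{equation}\label{e:Vh}
\|V_h\|_{\mathcal V(I)}\lesssim L^{-\delta}y^2.
\end{equation}

To bound $y$, we use the equation
\[
\partial_t\psi_n=i\sum_k\hat V_h(t,k)e^{it(|n+k|^2-|n|^2)}\psi_{n+k}+ie^{-it|n|^2}U^*V_be_n.
\]
The last term has norm $\|V_b\|_{L^2}$, because $U$ is unitary and $|e_n|=1$. Lemma~\ref{l:time}, \eqref{e:HY}, \eqref{e:Vb} and \eqref{e:Vh} give
\[
y\le1+C\|V_h\|_{\mathcal V(I)}\,y+CL^{\theta-1}\le1+CL^{-\delta}y^3.
\]
The derivatives $\partial_t\psi_n$ are bounded by $\sup_t\|V_\gamma\|_{L^2}$, uniformly in $n$. So $y$ is finite, depends continuously on $|I|$, and tends to $1$ as $|I|\to0$. It follows that $y\le2$ if $L$ is large in terms of $E$. Thus
\[
\|V_h\|_{\mathcal V(I)}+|I|\sup_I\|V_b\|_{\mathcal B}\lesssim L^{-\delta}.
\]

\emph{Step 4. Conclusion.} For large $L$, Lemma~\ref{l:two} applies on every such interval $I$. Divide $[0,t_1]$ into at most $TL+1$ of these intervals and use \eqref{e:sub}. We find
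\[
\sup_{[0,t_1]}\Gamma\le C(TL+1)L^{-\delta}\le L/2,
\]
provided $L\ge C(E)(1+T)^{1/\delta}$. Fix such an $L$. By continuity, \eqref{e:boot} holds on all of $[0,T']$.

It remains to compare \eqref{e:dec} with \eqref{e:M}. The operator $URU^*+A_1SA_1^*$ has trace norm $O(L^\theta)$. The entries of $A_0SA_0^*$ are $O(\jp m^{-\sigma}\jp n^{-\sigma})$. Finally, $\|G^{-1}X\|_2\lesssim L^{\theta/2}$. These bounds correspond to the three terms of \eqref{e:M}, so $\|\gamma(t)\|_\Mat\lesssim L^\theta$.
\end{proof}

\subsection{Proof of Theorem \ref{t:main}}
Complex conjugation reverses time in \eqref{e:H}, so we consider only $t\ge0$. Let $\gamma_0\in\mathcal D$ have $\Sch^{\alpha,s}$ norm at most $E$, and fix $T$. By Lemma~\ref{l:split} and Proposition~\ref{p:global}, we have $\|\gamma(t)\|_\Mat\le A=A(E,T)$ as long as the solution exists in $[0,T]$.

Partition $[0,T]$ into intervals of length at most $\tau(A)$. Proposition~\ref{p:local} and \eqref{e:Hs} give
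\begin{equation}\label{e:U}
\|U(t)\|_{H^{s_1}\to H^{s_1}}\le C(E,T),\qquad 0\le s_1\le\beta.
\end{equation}
Taking $s_1=\beta$, we see that $\gamma(t)=U(t)\gamma_0U(t)^*$ stays bounded in $\Sch^{\infty,\beta}$. By Lemma~\ref{l:classical}, the solution is global. If $s>\beta$, this bound is uniform over the data under consideration, and the same lemma gives \eqref{e:lip}.

Now let $s\le\beta$, and let $\gamma'$ be a second solution as in the theorem, with propagator $U'$. Iterate Proposition~\ref{p:local} along the partition and use \eqref{e:embed}. On each interval $I$ of the partition we get
\begin{equation}\label{e:diff}
\|V_\gamma-V_{\gamma'}\|_{\mathcal V(I)}+\|(\gamma-\gamma')^\sharp\|_\Mat\le C(E,T)\|\gamma_0-\gamma_0'\|_{\Sch^{\alpha,s}}.
\end{equation}
By \eqref{e:Hs}, the same bound holds for $U(t)-U'(t)$ as an operator on $L^2$ and on $H^s$. Write
\[
\gamma-\gamma'=U(\gamma_0-\gamma_0')U^*+(U-U')\gamma_0'U^*+U'\gamma_0'(U-U')^*.
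\]
Then \eqref{e:lip} follows from \eqref{e:U} and the ideal property of $\Sch^\alpha$.

The extension to $\Sch^{\alpha,s}$ follows from the density of $\mathcal D$. The estimate \eqref{e:diff} holds for every $s>s_*$, and it shows that the propagators of approximating solutions converge in norm on $L^2$. Their limit is the unitary operator $U(t)$ in the statement.

Finally we explain in what sense the limit solves the equation. Complete the spaces $Y$ and $W$ on each interval $I$ of the partition. Elements of $Y$ are then distributions supported in $I$, and the product $Y\times W\to Y$ extends by Lemma~\ref{l:time}(2). By \eqref{e:diff}, the approximating potentials converge in $\mathcal V(I)$ to some $V$, and the matrices converge in the norm $\|(\cdot)^\sharp\|_\Mat$. By Lemma~\ref{l:time}(3) and Proposition~\ref{p:key}, the series \eqref{e:V} for the limit converges in $Y$, and its sum is $\hat V(\cdot,k)$. We can thus pass to the limit in
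\[
i\partial_t\gamma_{mn}=(|m|^2-|n|^2)\gamma_{mn}+\sum_k\hat V(t,k)\big(\gamma_{m-k,n}-\gamma_{m,n+k}\big),
\]
where the sum over $k$ converges absolutely in $Y$. So every entry of \eqref{e:H} holds in the sense of distributions in time. \qed

\section{On the region $s\le s_*$}

The counterexamples repeat a one-dimensional state along the transverse frequencies. Compare the necessary condition for renormalised estimates in \cite{HR}.

\begin{proof}[Proof of Theorem \ref{t:ill}]
Choose $k_0\ne0$ with $\hat w(k_0)\ne0$. Put $\phi=e_0+e_{k_0}$ and $\Sigma=\{n\in\Z^d\setminus\{0\}:n\cdot k_0=0\}$. For $\varepsilon_1,\Lambda>0$ and a finitely supported sequence $\lambda_n\ge0$ with $\sum_{n\in\Sigma}\lambda_n=\Lambda$, let
\begin{equation}\label{e:ex}
\gamma_0=\varepsilon_1|e_0\rangle\langle e_0|+\sum_{n\in\Sigma}\lambda_n|e_n\phi\rangle\langle e_n\phi|.
\end{equation}
The functions $e_n\phi$ have disjoint spectra. So the $\Sch^{\alpha,s}$ norm of the sum in \eqref{e:ex} is comparable to $\|\jp n^{2s}\lambda_n\|_{\ell^\alpha}$. The set $\Sigma\cup\{0\}$ is a lattice of rank $d-1$, and $2s\alpha'\le d-1$. Hence $\jp n^{-2s}\notin\ell^{\alpha'}(\Sigma)$. By duality, \emph{for any fixed $\Lambda$ we can make the norm of that sum as small as we wish}.

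Let $(u,v)$ solve
\[
i\partial_tu=(-\Delta+V)u,\qquad i\partial_tv=(-\Delta+V)v,\qquad V=w*(\varepsilon_1|u|^2+\Lambda|v|^2),
\]
with $u(0)=e_0$ and $v(0)=\phi$. This system has a global smooth solution, by Theorem~\ref{t:main} applied to $\varepsilon_1|e_0\rangle\langle e_0|+\Lambda|\phi\rangle\langle\phi|$. By translation invariance and uniqueness, $u$, $v$ and $V$ have spectrum in $\Z k_0$. For $n\in\Sigma$, the function $e^{-it|n|^2}e_nv$ therefore solves the same linear equation as $v$. It follows that the solution with data \eqref{e:ex} is
\[
\gamma(t)=\varepsilon_1|u\rangle\langle u|+\sum_{n\in\Sigma}\lambda_n|e_nv\rangle\langle e_nv|.
\]
The function $u$ depends only on $\varepsilon_1$ and $\Lambda$, and not on the individual $\lambda_n$.

For (1), take $\varepsilon_1=\Lambda=1$ and choose the sequences $(\lambda_n)$ so that $\gamma_0\to|e_0\rangle\langle e_0|$ in $\Sch^{\alpha,s}$. The entry
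\[
\gamma_{k_0,0}(t)=\hat u(t,k_0)\overline{\hat u(t,0)}=-i\hat w(k_0)t+O(t^2)
\]
is the same for all these data, and it is nonzero for small $t>0$. For the stationary state this entry is zero.

For (2), take $\varepsilon_1=\varepsilon/2$ and change the time variable to $t'=\Lambda t$. The system becomes
\[
i\partial_{t'}u=\Big(-\Lambda^{-1}\Delta+w*\big(\varepsilon_1\Lambda^{-1}|u|^2+|v|^2\big)\Big)u,
\]
with the same equation for $v$. The formal limit as $\Lambda\to\infty$ has the global solution
\[
(u,v)=e^{-it'V_0}(e_0,\phi),\qquad V_0=2\operatorname{Re}\big(\hat w(k_0)e_{k_0}\big).
\]
This solution is smooth, and the nonlinearity is locally Lipschitz in $H^d$. Duhamel's formula and Gronwall's inequality therefore give convergence to it in $H^d$, on bounded intervals of $t'$.

As $t'\to\infty$, each Fourier coefficient of $e^{-it'V_0}$ tends to zero by stationary phase, while its $L^2$ norm remains one. Since $s>0$, its $H^s$ norm tends to infinity. Fix $t'$ large, and then $\Lambda$ large, so that $t=t'/\Lambda<\varepsilon$ and $\varepsilon_1\|u(t)\|_{H^s}^2>\varepsilon^{-1}$. Then choose $(\lambda_n)$ so that $\|\gamma_0\|_{\Sch^{\alpha,s}}<\varepsilon$. Since $\gamma(t)\ge\varepsilon_1|u(t)\rangle\langle u(t)|$, we have $\|\gamma(t)\|_{\Sch^{\alpha,s}}>\varepsilon^{-1}$.
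\end{proof}

Lastly, take any $k_0\neq0$, and take \eqref{e:ex} with $\varepsilon_1=0$ and $\Lambda=1$. Its free evolution has $\tilde\rho(k_0,|k_0|^2)=1$, while $\|\gamma_0\|_{\Sch^{\alpha,s}}$ can be arbitrarily small. So \eqref{e:str} fails when $\alpha>1$ and $s\le s_*$, which completes the proof of Theorem~\ref{t:str}.

\end{document}
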